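\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Fb}{\overline{\mathcal F}_g}
\newcommand{\A}{\mathcal A}
\newcommand{\Su}{\mathcal S}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbf N}
\newcommand{\nn}{\mathbf n}
\newcommand{\gm}{\mathbf g}
\newcommand{\ecke}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Penalized Willmore functionals on closed surfaces]{The $\Gamma$-limit of curvature penalized Willmore functionals on closed surfaces}
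\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add to the Willmore functional a large multiple of the area on which a surface is not flat. For closed embedded surfaces of any given genus in $\R^3$, we prove compactness and $\Gamma$-convergence of the rescaled energies to the relaxation of $2\int(|\kappa_1|+|\kappa_2|)$, with no assumption beyond bounded energy. On surfaces that are locally Lipschitz graphs of bounded Hessian we compute the limit explicitly, in every dimension. This confirms a conjecture of Olbermann, who treated two-dimensional graphs. We also find the limit of the problem in which the non-flat area is constrained, and show that almost minimizers of given area converge to a round sphere.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: A constrained Willmore problem for closed surfaces}

Let $M\subset\R^{n+1}$, $n\ge2$, be a smooth hypersurface with unit normal $\nu$, shape operator $S$ and principal curvatures $\kappa_i$. Suppose that $M$ may bend only on a set of small area, and that bending costs $\int_M|S|^2$. With a Lagrange multiplier $\lambda>0$ for the constraint, and after rescaling, the energy is
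\[
\F_\lambda(M)=\int_M f_\lambda(S)\d\H^n,\qquad
f_\lambda(\xi)=\lambda^{-1/2}|\xi|^2+\lambda^{1/2}1_{\{\xi\neq0\}}.
\]
Olbermann \cite{O} studied the limit $\lambda\to\infty$ for graphs over a planar domain. His limit functions are Lipschitz, their gradients are approximated weakly * in $BV$, and compactness is obtained under a uniform bound on the slopes. On smooth graphs his limit functional is
\begin{equation}\label{eq:F}
\F(M)=2\int_M\rho^0(S)\d\H^n=2\int_M\sum_i|\kappa_i|\d\H^n,
\end{equation}
where $\rho^0(\xi)$ is the sum of the singular values of $\xi$.

The problem that motivates \cite{O} concerns surfaces of fixed topology. It is conjectured in \cite[Section 1.4]{O} that a $\Gamma$-limit exists for closed surfaces too, and that it equals \eqref{eq:F} on smooth ones. The relation between the penalized and the constrained problem is also left open there. We prove the conjecture, and show that the two problems are equivalent in the limit.

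\subsection{Statement of main results}

Let $\Su$ be the class of smooth, closed, connected, embedded hypersurfaces in $\R^{n+1}$. For $n=2$, let $\Su_g$ consist of those of genus $g$, and put $\Su_\infty=\Su$. Let $X$ be the space of pairs $(E,m)$, where $E\subset\R^{n+1}$ has finite volume and $m$ is a finite measure. We give $X$ the metrizable topology of $L^1$ convergence of $1_E$ and convergence of $m$ against bounded continuous functions. A closed hypersurface $M$ is identified with $(E_M,\H^n\ecke M)$, where $E_M$ is the region it encloses. For $n=2$, the relaxation of \eqref{eq:F} is
\[
\Fb(E,m)=\inf\Big\{\liminf_{j\to\infty}\F(M_j):\ M_j\in\Su_g,\ M_j\to(E,m)\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $n=2$ and $g\in\{0,1,\dots,\infty\}$.
\begin{itemize}
\item[(i)] If $M_\lambda\in\Su_g$ and $\limsup_{\lambda\to\infty}\F_\lambda(M_\lambda)<\infty$, then after translations a subsequence converges in $X$.
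\item[(ii)] If $M_\lambda\in\Su_g$ and $M_\lambda\to(E,m)$, then $\liminf_{\lambda\to\infty}\F_\lambda(M_\lambda)\ge\Fb(E,m)$.
\item[(iii)] If $\Fb(E,m)<\infty$, there are $M_\lambda\in\Su_g$ with $M_\lambda\to(E,m)$ and $\F_\lambda(M_\lambda)\to\Fb(E,m)$.
\end{itemize}
\end{theorem}

Next we compute the limit. For $p\in\R^n$ and $\xi\in\R^{n\times n}$ put
\[
\gm(p)=\mathrm{Id}+p\otimes p,\qquad \NN(p)=\frac{(-p,1)}{\sqrt{1+|p|^2}},\qquad
G(p,\xi)=2\rho^0\big(\gm(p)^{-1/2}\xi\,\gm(p)^{-1/2}\big).
\]
Let $u\in BH(\Omega)$, that is, $u\in W^{1,1}(\Omega)$ and $v=\nabla u\in BV(\Omega;\R^n)$. On the jump set $J_v$, with normal $\nn$, the traces $v^\pm$ have a common tangential part $v_T$. Elsewhere $v$ denotes the approximate limit. For Borel sets $A\subset\Omega$ let
\begin{equation}\label{eq:Fu}
\begin{split}
\F(u,A)&=\int_{A\setminus J_v}G\Big(v,\frac{\mathrm dDv}{\mathrm d|Dv|}\Big)\d|Dv|\\
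&\quad+2\int_{A\cap J_v}\arccos\big(\NN(v^+)\cdot\NN(v^-)\big)\sqrt{1+|v_T|^2}\d\H^{n-1}.
\end{split}
\end{equation}
For $n=2$ this is the functional of \cite{O}.

Let $\A$ be the class of closed connected hypersurfaces that are locally, up to rotation, graphs of functions in $BH\cap W^{1,\infty}$. For $M\in\A$, formula \eqref{eq:Fu} defines a measure $\F(M,\cdot)$ on $M$, which does not depend on the charts (see Section \ref{sec:upper}). Its mass $\F(M)$ extends \eqref{eq:F}.

\begin{theorem}\label{thm:expl}
Let $n\ge2$ and $M\in\A$.
\begin{itemize}
\item[(i)] If $M_\lambda\in\Su$ and $M_\lambda\to M$, then $\liminf_{\lambda\to\infty}\F_\lambda(M_\lambda)\ge\F(M)$. If the normal of $M$ jumps by angles of at most $\pi/2$, for instance if $M$ is smooth, it is enough that $E_{M_\lambda}\to E_M$ in $L^1$.
\item[(ii)] There are $M_\lambda\in\Su$, homeomorphic to $M$, with $M_\lambda\to M$ and $\F_\lambda(M_\lambda)\to\F(M)$.
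\end{itemize}
If $n=2$ and $M$ has genus at most $g$, then $\Fb(M)=\F(M)$.
\end{theorem}

For graphs, the same arguments remove the restrictions on the dimension, on the slope and on the $BV$ norm of the gradients from the lower and upper bounds of \cite[Theorem 1]{O}. We write $\F_\lambda(u)$ for the energy of the graph of $u$.

\begin{theorem}\label{thm:graph}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $n\geq2$, and $u\in BH(\Omega)$.
\begin{itemize}
\item[(i)] If $u_\lambda\in W^{2,2}(\Omega)$ and $u_\lambda\to u$ in $W^{1,1}$, then $\liminf_{\lambda\to\infty}\F_\lambda(u_\lambda)\ge\F(u,\Omega)$.
\item[(ii)] There are $u_\lambda\in C^\infty(\overline\Omega)$ with $u_\lambda\to u$ in $W^{1,1}$ and $\F_\lambda(u_\lambda)\to\F(u,\Omega)$. If $u$ is Lipschitz, they can be chosen bounded in $W^{1,\infty}$ and in $BH$.
\end{itemize}
\end{theorem}

We return to $n=2$. The constrained problem is described by
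\[
\mathcal G_\e(M)=\begin{cases}\e\int_M|S|^2\d\H^2&\text{if }\H^2(\{S\ne0\})\le\e,\\ +\infty&\text{otherwise.}\end{cases}
\]

\begin{corollary}\label{cor:constr}
Theorem \ref{thm:main} remains true with $\mathcal G_\e$, $\e\to0$, in place of $\F_\lambda$ and with $\frac14(\Fb)^2$ in place of $\Fb$.
\end{corollary}

\begin{corollary}\label{cor:sphere}
Among surfaces in $\Su_g$ of area $4\pi$, we have $\inf\F_\lambda\to16\pi$ and $\inf\mathcal G_\e\to64\pi^2$. Surfaces that attain either infimum up to $o(1)$ converge in $X$, after translations, to the unit sphere.
\end{corollary}

\begin{remark}\label{rem}
(i) The limits in Theorem \ref{thm:main} may have multiple sheets, junctions and cusps. No local formula describes $\Fb$ on all of them: for two unit spheres separated by a gap of width $d>0$ we have $\Fb=32\pi+4\pi d$, see Section \ref{sec:cor}.

(ii) For $n\ge3$ we identify the limit on $\A$ and on graphs only. The analogue of Theorem \ref{thm:main} for arbitrary limits is not proved here.
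\end{remark}

\subsection{Scientific context}

Energies of this type model the faceting of vesicles made of a hard and a soft component, see \cite{SO} and the discussion in \cite{O}. The integrand $f_\lambda$ goes back to the work of Kohn and Strang on optimal design \cite{KS}. In linear elasticity the limit $\lambda\to\infty$ leads to Michell trusses \cite{O17,O22}. The corresponding constrained problem was solved in \cite{BIR}; see also \cite{GR} on the related vanishing mass conjecture. These are problems on a fixed domain with a linear differential constraint. The norm $\rho^0$ also governs the approximation of $BH$ functions by piecewise affine ones \cite{ABC}.

Round spheres were recently shown to be the only minimizers of $\int|\kappa_1+\kappa_2|$ among smooth embedded surfaces of given area \cite{FMa,LL,LW}. This determines the minimizers of $\F$ among smooth surfaces. For Corollary \ref{cor:sphere} we need uniqueness for $\Fb$. Like \cite{FMa,LW}, we compare with the convex hull.

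\subsection{Comparison to the case of graphs}

Pointwise one only has $f_\lambda(\xi)\ge2|\xi|$. As in \cite{KS,O}, the gain from $|\xi|$ to $\rho^0(\xi)$ comes from a null Lagrangian. We localize it in the normal direction, so that it can be integrated over an arbitrary hypersurface. This gives the lower bounds in Theorems \ref{thm:expl} and \ref{thm:graph}.

Theorem \ref{thm:main} (ii) asks for more. From $M_\lambda$ we must construct a nearby connected embedded surface, of no larger genus, on which $\F$ is at most $\F_\lambda(M_\lambda)+o(1)$. Global mollification is not available. We blow up the limit of the energy measures, in the spirit of \cite{FM}, and modify $M_\lambda$ in one of four ways according to the blow-up. Points of unbounded multiplicity are controlled by a capacitary estimate.

\subsection{Some notation, plan of the paper}

We write $|\xi|$ and $|\xi|_\infty$ for the Euclidean and the operator norm. Thus $\rho^0(\xi)=\max\{\tr(A\xi):|A|_\infty\le1\}$ and
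\begin{equation}\label{eq:crude}
2|\xi|\le f_\lambda(\xi),\qquad |\xi|\le\rho^0(\xi)\le\sqrt n\,|\xi|.
\end{equation}
Points are written $x=(x',x_{n+1})$, and $\pi'(x)=x'$, $\pi_e(x)=x\cdot e$. Balls $B_r(x)$ are open, and $|A|$ is the Lebesgue measure of a set $A$. We fix a non-negative radial mollifier $\eta$ supported in $B_1$, with rescalings $\eta_t$. Constants $C,c>0$ may change from line to line, and subsequences are not relabeled.

Section \ref{sec:prel} lists the results that we quote, and Section \ref{sec:aux} contains auxiliary lemmas. The theorems are proved in Section \ref{sec:main}, except for the local modifications, which are constructed in Section \ref{sec:mod}. The capacitary estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Measures and BV functions}

The following facts can be found in \cite{AFP}. If $v\in BV$, then $|Dv|$-almost every point is a point of approximate continuity or a jump point. If $\Phi$ is $C^1$ and Lipschitz, then
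\begin{equation}\label{eq:chain}
D(\Phi(v))=\nabla\Phi(v)\,Dv\ecke J_v^c+(\Phi(v^+)-\Phi(v^-))\otimes\nn\,\H^{n-1}\ecke J_v.
\end{equation}
A measure that dominates $h_i\sigma$ for countably many $h_i\geq0$ dominates $(\sup_ih_i)\sigma$. If $M_j\to M\in\A$ in $X$, then by Reshetnyak's continuity theorem $\int_{M_j}\varphi(x,\nu)\to\int_M\varphi(x,\nu)$ for bounded continuous $\varphi$, where $\nu$ is the outer normal.

In the plane, $BH$ embeds into the continuous functions \cite{De}. By Poincar\'e's inequality and scaling, it follows that
\begin{equation}\label{eq:sup}
|\eta_t*w(y)-w(y)|\le C|D\nabla w|(B_t(y)).
\end{equation}

Let $\sigma$ be a finite measure on $\R^3$ and $\theta^*(x)=\limsup_{r\to0}\sigma(B_r(x))/r$. The set $\{0<\theta^*<\infty\}$ is a countable union of sets of finite $\H^1$ measure, and $\sigma\ll\H^1$ on it. Split it into a rectifiable and a purely unrectifiable part. The existence of approximate tangents and the Besicovitch--Federer projection theorem \cite[Chapters 6, 15--18]{Ma} give the following.

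\begin{theorem}\label{thm:struct}
At $\sigma$-almost every $x$ with $\theta^*(x)<\infty$, one of the following holds.
\begin{itemize}
\item[(B1)] $r^{-1}\sigma(x+r\,\cdot)\to\theta\H^1\ecke L$ as $r\to0$, for a line $L$ and some $\theta>0$.
\item[(B2)] $\theta^*(x)>0$, and $\sigma(B_r(x)\setminus Z)=o(r)$ for a compact set $Z$ with $|\pi_eZ|=0$ for almost every $e\in S^2$.
\item[(B3)] $\theta^*(x)=0$.
\end{itemize}
\end{theorem}

We also use Frostman's lemma \cite[Theorem 8.8]{Ma}: a bounded open set $O$ carries a compactly supported measure $\gamma$ with $\gamma(B_r(x))\le r$ for all $x,r$, whose mass is at least $c$ times the Hausdorff content $\H^1_\infty(O)$.

\subsection{Varifolds and curves}

\begin{theorem}[Allard \cite{Al}]\label{thm:allard}
Let $M_j$ be smooth oriented hypersurfaces, relatively closed in an open set $O$, with $\int_{M_j}(1+|S|)$ locally bounded. Suppose that $(x,\nu)_\#(\H^n\ecke M_j)\to V$ on $O\times S^n$. Then the first marginal of $V$ is $\theta\H^n\ecke\Sigma$, with $\Sigma$ countably rectifiable and $\theta$ integer valued. For $V$-almost every $(x,\nu)$, the vector $\nu$ is normal to $\Sigma$ at $x$.
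\end{theorem}

For $M\in\Su$ one has $\H^n(M)^{(n-1)/n}\le C\int_M|S|$, see \cite{Al}. By Fenchel's theorem, a closed plane curve has total absolute curvature at least $2\pi$, with equality only for convex curves.

\begin{theorem}[Lagarias--Richardson \cite{LR}]\label{thm:dna}
A closed curve of total absolute curvature $2\pi\Theta$, contained in a plane convex body of perimeter $P$, has length at most $\Theta P$.
\end{theorem}

\begin{theorem}[David {\cite[Part III]{Da}}]\label{thm:david}
Let $K$ be smooth on $\R^3\setminus\{0\}$, odd and homogeneous of degree $-1$. Let $\Gamma$ be a compact connected set with $\H^1(\Gamma\cap B_s(x))\le C_0s$ for all $x,s$. Then
\[
b\mapsto\sup_{s>0}\Big|\int_{\Gamma\setminus B_s(x)}K(y-x)b(y)\d\H^1(y)\Big|
\]
is bounded on $L^2(\H^1\ecke\Gamma)$, with a bound depending only on $K$ and $C_0$.
\end{theorem}

\section{Some auxiliary lemmas}\label{sec:aux}

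\subsection{A null Lagrangian}

Let $q(B)=(\tr B)^2-\tr(B^2)$. For smooth vector fields, $q(\nabla Y)=\dv(Y\dv Y-(\nabla Y)Y)$. Hence $\int q(\nabla Y)=0$ for compactly supported $Y\in W^{1,2}$. Put
\[
\psi_\Lambda(\xi)=\min\{\Lambda,2\rho^0(\xi)\}+\Lambda^{-1}|\xi|^2,
\]
so that $2|\xi|\le\psi_\Lambda(\xi)\le f_{\Lambda^2}(\xi)$. We have
\begin{equation}\label{eq:null}
2\tr(A\xi)\le\psi_\Lambda(\xi)+\Lambda^{-1}q(A\xi)\qquad\text{if }|A|_\infty\le1.
\end{equation}
Indeed, $t=\tr(A\xi)$ satisfies $2t-t^2/\Lambda\le\min\{\Lambda,2|t|\}$, $|t|\le\rho^0(\xi)$ and $t^2\le|\xi|^2+q(A\xi)$.

We fix a $1$-Lipschitz map $T\in C_c^\infty(\R^n;\R^n)$ with $T(y)=y$ near $0$. One may take $T(y)=h(|y|)y/|y|$ with a suitable $h$ satisfying $|h'|\le1$.

\begin{lemma}\label{lem:linear}
Let $v_k\in W^{1,2}(\Omega;\R^n)$, $v_k\to v$ in $L^1$ and $\Lambda_k\to\infty$. Then
\[
2\rho^0(Dv)(\Omega)\le\liminf_k\int_\Omega\psi_{\Lambda_k}(\nabla v_k)\d x.
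\]
\end{lemma}

\begin{proof}
We may assume that the integrals are bounded, so that $\nabla v_k$ is bounded in $L^1$. Let $A\in C_c^\infty(\Omega;\R^{n\times n})$ with $|A|_\infty\le1$, let $T_R=R\,T(\cdot/R)$, and put $Y_k=A\,T_R(v_k)$. Then $\nabla Y_k$ differs from $B_k=A\nabla T_R(v_k)\nabla v_k$ by a uniformly bounded term. Since $\int q(\nabla Y_k)=0$, the integrals $\int q(B_k)$ are bounded. By $\int\dv Y_k=0$ and \eqref{eq:null},
\[
-2\int\sum_{i,l}\partial_iA_{il}\,(T_R(v))_l=\lim_k2\int\tr B_k\le\liminf_k\int\psi_{\Lambda_k}(\nabla v_k).
\]
Let $R\to\infty$ and take the supremum over $A$.
\end{proof}

\subsection{Geometric considerations}

If $J$ is an antisymmetric matrix, the field $J\nu$ is tangent to $M$ and has divergence $\tr(JS)=0$. Therefore
\begin{equation}\label{eq:tang}
\int_MJ\nu\cdot\nabla^Mh\d\H^n=0\qquad\text{for }h\in C^1_c(M).
\end{equation}

\begin{lemma}\label{lem:slice}
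Let $n=2$, $M\in\Su$ and $e\in S^2$.
\begin{itemize}
\item[(i)] Let $k$ be the curvature of the sections $M\cap\{x\cdot e=t\}$, and $\tau=e\times\nu/|e\times\nu|$. For Borel sets $A\subset M$,
\[
\int_\R\int_{A\cap\{x\cdot e=t\}}|k|\d\H^1\d t=\int_{A\cap\{\nu\ne\pm e\}}|S\tau\cdot\tau|\d\H^2.
\]
\item[(ii)] If $N\subset M$ is a compact subsurface and $W\subset\R^3$ is open, then
\[
|\pi_eN|\le|\pi_eW|+\H^1(\partial N\setminus W)+\int_{N\setminus W}|S|.
\]
\item[(iii)] If $0\le\chi\in C_c^\infty(\R^3)$ and $I\subset\R$ is a Borel set, then
\[
\int_{M\cap\{x\cdot e\in I\}}\chi\,|e\times\nu|^2\le C|I|\int_M(|\nabla\chi|+\chi|S|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the coarea formula and $|k|=|S\tau\cdot\tau|/|e\times\nu|$. Almost every non-empty section of $N$ meets $W$, meets $\partial N\setminus W$, or contains a closed curve in $N\setminus W$. So (ii) follows from (i) and Fenchel's theorem. For (iii), apply the first variation formula to $\chi(x)b(x\cdot e)e$, where $b'$ approximates $1_I$ and $b(-\infty)=0$.
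\end{proof}

Let $M'\subset\R^3$ be a finite disjoint union of elements of $\A$. A \emph{bridge} is a smooth embedded arc $\alpha$ that meets $M'$ only in its endpoints, transversally, and at points near which $M'$ is smooth. We can attach a tube of radius $s$ around $\alpha$. Its principal curvatures are $1/s$ and $O(1)$, and the two new edges have length $O(s)$. Hence
\begin{equation}\label{eq:tube}
\text{attaching the tube changes $\F$ by }4\pi\H^1(\alpha)+O(s).
\end{equation}
In particular, the genus can be raised by arbitrarily small changes of the surface and of $\F$.

\subsection{Mollification and faceting}

On $J_v$ write $v^\pm=v_T+s^\pm\nn$ and $b^2=1+|v_T|^2$. Then $G(v_T+s\nn,\nn\otimes\nn)=2b^2/(b^2+s^2)$, and the angle between $\NN(v^+)$ and $\NN(v^-)$ is $|\arctan(s^+/b)-\arctan(s^-/b)|$. Put $v^\theta=v^-+\theta(v^+-v^-)$ on $J_v$ and $v^\theta=v$ elsewhere, and let $\xi=\mathrm dDv/\mathrm d|Dv|$. It follows that
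\begin{equation}\label{eq:segment}
\F(u,A)=\int_A\int_0^1G(v^\theta,\xi)\d\theta\d|Dv|\le2\rho^0(D\nabla u)(A).
\end{equation}
The next lemma is in the spirit of the strict continuity theorems of \cite{JJ,RS}.

\begin{lemma}\label{lem:moll}
If $u\in BH(\Omega)$ and $K\subset\Omega$ is compact, then $\limsup_{t\to0}\F(\eta_t*u,K)\le\F(u,K)$.
\end{lemma}

\begin{proof}
Let $v_t=\eta_t*v$. Since $G(p,\cdot)$ is sublinear,
\[
\int_KG(v_t,\nabla v_t)\le\int_{K+\overline B_t}\int\eta(z)\,G(v_t(y+tz),\xi(y))\d z\d|Dv|(y).
\]
At a point of approximate continuity, $v_t(y+tz)\to v(y)$. At a jump point, $v_t(y+tz)\to v^{\theta(z)}(y)$, where $\theta(z)=\int_{\{w\cdot\nn<z\cdot\nn\}}\eta(w)\d w$. Under $\eta(z)\d z$, the variable $\theta(z)$ is uniformly distributed on $[0,1]$. We conclude by dominated convergence and \eqref{eq:segment}.
\end{proof}

\begin{lemma}\label{lem:facet}
Let $M$ be a relatively compact open subset of a smooth hypersurface, $\lambda^{1/2}>\sup_M|S|$ and $\e>0$. There are smooth, compactly supported perturbations $M'$ of $M$, arbitrarily small in $C^1$, such that both $\lambda^{-1/2}\int_{M'}|S|^2$ and $\lambda^{1/2}\H^n(M'\cap\{S\ne0\})$ are less than $\frac12\F(M)+\e$.
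\end{lemma}

\begin{proof}
Near a given point, write $M$ as the graph of $u$ over its tangent plane, with $\nabla^2u(0)=\mathrm{diag}(\kappa_i)$. Let $\delta>0$. Choose smooth $1$-periodic functions $h_i$ of constant sign and mean $\kappa_i$, with $|h_i|\le\lambda^{1/2}$, that are non-zero on a fraction at most $\lambda^{-1/2}(|\kappa_i|+\delta)$ of a period. The mean of $h_i^2$ is at most $\lambda^{1/2}|\kappa_i|$. Let $\phi_i$ be periodic with $\phi_i''=h_i-\kappa_i$, and put
\[
w(x')=\sum_i\Big(\tfrac12\kappa_ix_i^2+r^4\phi_i(x_i/r^2)\Big),\qquad\text{so that}\quad\nabla^2w=\mathrm{diag}\big(h_i(x_i/r^2)\big).
\]
Replace $u$ by $u+\chi(\cdot/r)(w-u)$, where $\chi\in C_c^\infty(B_1;[0,1])$ equals $1$ on $B_{1-\delta}$.

On $B_r$ we have $w-u=O(r^3)$ and $\nabla(w-u)=O(r^2)$. So for small $r$ the new Hessian is bounded by $C\lambda^{1/2}$, and the new gradient is $O(r)$. On this patch, each of the two quantities is then at most
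\[
\Big(\sum_i|\kappa_i|+C(1+\lambda^{1/2})\delta\Big)|B_r|.
\]
By Vitali's theorem, finitely many disjoint small patches of this kind cover $M$ up to area $\delta$. Since $\lambda$ is fixed, the claim follows for small $\delta$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Lemma \ref{lem:slice} (ii) and the first variation formula for the field $x-x_0$, $x_0\in M$, give
\begin{equation}\label{eq:diam}
\diam M\le\int_M|S|,\qquad\H^2(M)\le\diam M\int_M|S|.
\end{equation}
By \eqref{eq:crude}, the translated surfaces lie in a fixed ball and have bounded area. The claim follows from compactness in $BV$ and in the space of measures.
\end{proof}

\subsection{Lower bound on graphs and on $\A$}

\begin{proposition}\label{prop:lower}
Let $\Omega\subset\R^n$ be open and bounded, and $u\in BH(\Omega)$. Let $I$ be $\R$ or an open interval with $u(\Omega)\Subset I$, and put $U=\Omega\times I$. Let $M_j$ be smooth oriented hypersurfaces that are relatively closed in $U$, or graphs of $W^{2,2}$ functions. Suppose that their areas are bounded and that
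\begin{equation}\label{eq:varconv}
\int_{M_j}\varphi(x,\nu)\d\H^n\to\int_\Omega\varphi\big(x',u,\NN(\nabla u)\big)\sqrt{1+|\nabla u|^2}\d x'
\end{equation}
for all $\varphi\in C_c(U\times S^n)$. If $\lambda_j\to\infty$ and the measures $f_{\lambda_j}(S)\H^n\ecke M_j$ are bounded and converge to $\mu$ in $U$, then
\[
\bar\mu:=\pi'_\#\mu\ge\F(u,\cdot).
\]
If $\NN(v^+)\cdot\NN(v^-)\ge0$ on $J_v$, then \eqref{eq:varconv} is needed only for $\varphi$ odd in $\nu$.
\end{proposition}

\begin{proof}
\emph{Step 1: The diffuse part.} Let $\Phi\in C_c^\infty(\R^n;\R^n)$ satisfy
\begin{equation}\label{eq:Phi}
|\gm^{1/2}\,\nabla\Phi\,\gm^{1/2}|_\infty\le1,\qquad\diam\supp\Phi\le\e.
\end{equation}
On $M_j\cap\{\nu_{n+1}\ne0\}$ we use $x'$ as a local coordinate, for derivatives and for integrals. Let $p$ and $\xi$ be the gradient and the Hessian of the local height function, and $w=\sqrt{1+|p|^2}$. Up to sign, $S$ is represented by $\hat S=w^{-1}\gm^{-1/2}\xi\gm^{-1/2}$.

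For $\zeta\in C_c^\infty(U)$ with $|\zeta|\le1$, the field $Y=\mathrm{sgn}(\nu_{n+1})\,\zeta\,\Phi(p)$ has compact support in this part of $M_j$. Hence $\int\dv Y\d x'=\int q(\nabla Y)\d x'=0$. We write $\nabla Y=B+R$, where
\[
B=\mathrm{sgn}(\nu_{n+1})\,\zeta\,\nabla\Phi(p)\,\xi,\qquad R=\mathrm{sgn}(\nu_{n+1})\,\Phi(p)\otimes(\nabla'\zeta+p\,\partial_{n+1}\zeta).
\]
As $R$ is bounded and $B$ is bounded in $L^1$, we have $\int q(B)\d x'=O(1)$.

By \eqref{eq:Phi}, $\gm^{1/2}B\gm^{-1/2}=wA\hat S$ with $|A|_\infty\le1$. Let $w_0$ be the value of $w$ at some point of $\supp\Phi$. On $\supp\Phi$ we have $|w^{-1}-w_0^{-1}|\le\e/w$, and $|q(B)|\le Cw^2|S|^2$. So \eqref{eq:null} yields
\[
2\tr B\le wf_{\lambda_j}(S)+\frac{q(B)}{w\lambda_j^{1/2}}\le(1+C\e)\,wf_{\lambda_j}(S)+\frac{q(B)}{w_0\lambda_j^{1/2}}.
\]
We integrate over $\supp Y$ and use $\int\tr B=-\int\tr R$. The integral of $\tr R$ has the form in \eqref{eq:varconv}, with $\varphi$ odd. Therefore
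\[
-2\int_\Omega\Phi(v)\cdot\nabla\big[\zeta(x',u(x'))\big]\d x'\le(1+C\e)\,\mu(\supp\zeta).
\]
Take $\zeta=\zeta_0(x')\chi(x_{n+1})$ with $\chi=1$ on $u(\Omega)$. If $I=\R$, let instead $\chi\to1$ with $\chi'\to0$ uniformly. We obtain $2|\dv\Phi(v)|\le(1+C\e)\bar\mu$.

Given $p_0$ and $A$ with $|A|_\infty<1$, put $\gm_0=\gm(p_0)$. For small $s$, the map
\[
\Phi(p)=s\,\gm_0^{-1/2}A\,T\big(\gm_0^{-1/2}(p-p_0)/s\big)
\]
satisfies \eqref{eq:Phi}, and $\nabla\Phi(p_0)=\gm_0^{-1/2}A\gm_0^{-1/2}$. We apply \eqref{eq:chain}, take the supremum over a countable $C^1$-dense set of maps satisfying \eqref{eq:Phi}, and let $\e\to0$. This gives $\bar\mu\ge\F(u,\cdot)$ outside $J_v$.

\medskip
\emph{Step 2: The jump part.} Let $J$ be antisymmetric with $|J|_\infty\le1$, and let $\phi\in C^\infty(S^n)$ with $|\nabla\phi|\le1$. We use \eqref{eq:tang} with $h=\zeta(x)\phi(\nu)$; for $W^{2,2}$ graphs this is justified by approximation. By \eqref{eq:crude},
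\[
2\Big|\int_{M_j}\phi(\nu)\,J\nu\cdot\nabla\zeta\Big|\le\int_{M_j}|\zeta|f_{\lambda_j}(S).
\]
Passing to the limit as before, we get $2|\dv\Phi(v)|\le\bar\mu$ for the Lipschitz map $\Phi(p)=\phi(\NN(p))\,\pi'(J(-p,1))$. When $I=\R$, we use here that $|\Phi(p)\cdot p|\le1+|p|$.

At a jump point, antisymmetry shows that
\[
(\Phi(v^+)-\Phi(v^-))\cdot\nn=\big(\phi(\NN(v^+))-\phi(\NN(v^-))\big)\;J(-v_T,1)\cdot(\nn,0).
\]
The supremum over a countable dense set of pairs $(J,\phi)$ is $\arccos(\NN(v^+)\cdot\NN(v^-))\sqrt{1+|v_T|^2}$. Hence $\bar\mu\ge\F(u,\cdot)$ on $J_v$. If the angle is at most $\pi/2$, even functions $\phi$ give the same supremum, and for those the integrand $\phi(\nu)J\nu\cdot\nabla\zeta$ is odd.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:expl} (i) and \ref{thm:graph} (i)]
We pass to a subsequence that realizes the lower limit, which we may assume to be finite, and whose energy measures converge to some $\mu$. For graphs, convergence in $W^{1,1}$ implies \eqref{eq:varconv}, and we are done.

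If $M_j\to M\in\A$, then \eqref{eq:varconv} holds in every chart by Reshetnyak's theorem. Applying the proposition in small cylinders with disjoint bases, we obtain
\begin{equation}\label{eq:measure}
\mu\ge\F(M,\cdot).
\end{equation}
Suppose finally that only $E_{M_j}\to E_M$. The areas are still bounded. By Theorem \ref{thm:allard}, a limit $V$ has the form $m\otimes(a\delta_{\nu(x)}+(1-a)\delta_{-\nu(x)})$ with a function $a=a(x)$. Moreover $(2a-1)\nu\,m=-D1_{E_M}$. This implies \eqref{eq:varconv} for odd $\varphi$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

We first check that $\F(M,\cdot)$ is well defined for $M\in\A$. Let $\F^1,\F^2$ be the measures given by two charts, and let $U$ be a small cylinder of the second chart inside the first. Lemmas \ref{lem:moll} and \ref{lem:facet}, applied in the first chart, give an approximating sequence whose energy in $U$ is asymptotically at most $\F^1(\overline U)$. By Proposition \ref{prop:lower}, $\F^2(U)\le\F^1(\overline U)$. A covering argument and symmetry give $\F^1=\F^2$ on the overlap.

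\begin{proof}[Proof of Theorems \ref{thm:main} (iii), \ref{thm:expl} (ii) and \ref{thm:graph} (ii)]
In view of the lower bounds, only the upper limits have to be estimated. By Lemma \ref{lem:facet} and a diagonal argument, it suffices to find smooth approximations along which the upper limit of $\F$ is at most the asserted value. For Theorem \ref{thm:main} they exist by the definition of $\Fb$.

Let $u\in BH(\Omega)$ and let $K\subset\Omega$ be compact. Take a partition of unity $\chi_i$ near $\overline\Omega$, with $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ near $K$ and the other $\chi_i$ supported in boundary charts. With $z_0=0$ and suitable inward vectors $z_i$, the functions
\[
u^t=\sum_i\chi_i\,(\eta_t*u)(\cdot+tz_i)
\]
are smooth near $\overline\Omega$ and tend to $u$ in $W^{1,1}$. The sum of the terms of $\nabla^2u^t$ that contain derivatives of the $\chi_i$ tends to zero in $L^1$. By Lemma \ref{lem:moll},
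\[
\limsup_{t\to0}\F(u^t,\Omega)\le\F(u,K)+C|D\nabla u|(\Omega\setminus\operatorname{int}K).
\]
Now let $K$ exhaust $\Omega$. If $u$ is Lipschitz, all slopes stay bounded, and then the energy controls the $BH$ norm. This proves Theorem \ref{thm:graph} (ii).

Let $M\in\A$, and cover it by finitely many cylinders $V_i\Subset U_i$, where $M$ is a graph in $U_i$. In $U_1$, replace the height function $u$ by $u_t=u+\chi(\eta_t*u-u)$. Here $\chi$ is a cutoff function that equals $1$ near the closed base of $V_1$, and whose closed transition layer has small $|D\nabla u|$ measure. By Lemma \ref{lem:moll} and \eqref{eq:segment}, $\F$ increases by an arbitrarily small amount for small $t$.

Up to a uniformly small error, $(-\nabla u_t,1)$ is an average of nearby values of $(-\nabla u,1)$. So, after shrinking the other $U_i$ slightly, the new normal still makes a uniformly acute angle with their axes, and the new surface is a Lipschitz graph in them. It is a $BH$ graph, since $BV$ is invariant under bi-Lipschitz changes of variables. It is smooth near $\overline V_1$. For small $t$ the operation preserves smoothness near any given compact set. Treating the cylinders in turn, we get the required smooth approximations of $M$.
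\end{proof}

For $n=2$, this approximation and \eqref{eq:tube} show that
\begin{equation}\label{eq:FbF}
\Fb(M)\le\F(M)\qquad\text{if $M\in\A$ has genus at most $g$.}
\end{equation}
The reverse inequality follows from Theorem \ref{thm:expl} (i) and Lemma \ref{lem:facet}. This completes the proof of Theorem \ref{thm:expl}.

\subsection{Lower bound for arbitrary limits}\label{sec:general}

From now on $n=2$. Let $\lambda_j\to\infty$ and $M_j\in\Su_g$, with $M_j\to(E,m)$ and bounded energy. If $m=0$, then $E$ is a null set and $\Fb(E,m)=0$. So we assume $m\neq0$. By \eqref{eq:diam}, the $M_j$ stay in a bounded set and their diameters are bounded below. We may assume that
\[
\mu_j:=f_{\lambda_j}(S)\H^2\ecke M_j\to\mu,
\]
and we have to show that $\Fb(E,m)\le\mu(\R^3)$. Put $\sigma=\mu+m$ and fix $0<\e<\inf_j\diam M_j$.

Let $U$ be open and convex, with $\diam U\le\e$ and $\sigma(\partial U)=0$. A \emph{modification} of $M_j$ in $U$ consists of a finite disjoint union $M'$ of elements of $\A$, equal to $M_j$ outside a compact subset of $U$, and a finite disjoint union $\alpha\subset U$ of bridges. It has to be of one of two kinds.
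\begin{itemize}
\item $M'$ is the image of $M_j$ under a diffeomorphism with compact support in $U$, and $\alpha=\emptyset$.
\item $M'$ arises by deleting a compact subsurface $N\subset M_j\cap U$, closing each boundary circle with a disc, and possibly adding a sphere that is bridged to one of the discs. Two discs whose boundaries lie on the same component of $N$ are connected through the new pieces and the bridges.
\end{itemize}
We say that $M_j$ \emph{can be improved} in $U$ if there is a modification with
\begin{equation}\label{eq:improve}
\begin{split}
\F(M',U)+4\pi\H^1(\alpha)&\le\mu(U)+\e\sigma(U),\\
|\H^2(M'\cap U)-\H^2(M_j\cap U)|&\le\e\sigma(U).
\end{split}
\end{equation}
To make the choices of subsequences for different sets compatible, we fix a non-principal ultrafilter on $\N$. We call $U$ \emph{good} if the set of $j$ for which $M_j$ can be improved in $U$ belongs to the ultrafilter. The following is proved in Section \ref{sec:mod}.

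\begin{proposition}\label{prop:good}
For $\sigma$-almost every $x$ there is $c(x)>0$ such that, for arbitrarily small $r$, the ball $B_r(x)$ contains a good set $U$ with $\sigma(U)\ge c(x)\sigma(\overline B_r(x))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We select disjoint good sets in stages. At each stage we add finitely many sets, whose total $\sigma$ measure is at least half the supremum of what could be added. Let $Z$ be the complement of the closures of all selected sets. If $\sigma(Z)>0$, then for some $c>0$ the set $Z\cap\{c(x)>c\}$ has outer measure $z>0$. By the Vitali--Besicovitch theorem, every stage then adds measure at least $cz/4$. This is impossible, as $\sigma$ is finite. So there are finitely many disjoint good sets $U_l$ with $\sigma(\R^3\setminus\bigcup U_l)<\e$.

For arbitrarily large $j$, the surface $M_j$ can be improved in all the $U_l$. We carry out these modifications simultaneously. Cutting along circles and closing them with discs does not increase the total genus. The new surface together with all bridges is connected, because $M_j$ is connected and is not contained in any $U_l$. Choose bridges that form a spanning tree for the components, and attach thin tubes along them. We obtain $M''\in\A$ of genus at most $g$. By \eqref{eq:improve} and \eqref{eq:tube}, and by \eqref{eq:crude} outside $\bigcup U_l$,
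\[
\F(M'')\le\mu(\R^3)+C\e.
\]
By \eqref{eq:improve}, the area measures of $M''$ and $M_j$ differ by at most $C\e$ on functions bounded by $1$ with Lipschitz constant $1$. The enclosed regions differ only in compact subsets of the $U_l$. So by Poincar\'e's inequality their symmetric difference has volume at most $C\e(\H^2(M'')+\H^2(M_j))\le C\e$.

We let $\e\to0$ and $j\to\infty$, and conclude by \eqref{eq:FbF} and the lower semicontinuity of $\Fb$.
\end{proof}

\subsection{Consequences}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:constr}]
For $t>0$ and $\lambda^{1/2}=t/\e$ we have $\F_\lambda\le t^{-1}\mathcal G_\e+t$. This gives compactness, and along convergent sequences $\Fb\le t^{-1}\liminf\mathcal G_\e+t$. Optimizing in $t$ gives the lower bound.

For $M\in\Su_g$ and $t>\frac12\F(M)$, Lemma \ref{lem:facet} with the same $\lambda$ gives nearby surfaces with $\mathcal G_\e\le t^2$, for all small $\e$. A diagonal argument completes the proof.
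\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Recovery sequences for the unit sphere can be given area $4\pi$ by dilations with factors close to $1$. So it is enough to show the following: if $m(\R^3)=4\pi$ and $\Fb(E,m)\le16\pi$, then $(E,m)$ is a unit sphere.

Let $M\in\Su$ have convex hull $K$ of mean width $w$. On the planes $\Pi=\{x\cdot e=t\}$ that meet $K$, let $\mathrm d\Pi$ be the product of $\mathrm dt$ and the uniform probability on $S^2$. All these planes meet $M$. Let $2\pi\Theta$ and $\ell$ be the total absolute curvature and the length of $M\cap\Pi$, and let $P$ be the perimeter of $K\cap\Pi$. Then $\Theta\ge1$ almost everywhere. Also $P\le4w$, since $K\cap\Pi$ has mean width $P/4$ in $\R^3$.

Put $y=\int(\Theta-1)\d\Pi$. Averaging Lemma \ref{lem:slice} (i) over $e$ gives $\F(M)\ge8\pi(w+y)$. By the coarea formula, Theorem \ref{thm:dna} and Minkowski's inequality $\H^2(\partial K)\le\pi w^2$,
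\[
\H^2(M)=\frac4\pi\int\ell\d\Pi\le\frac4\pi\int\Theta P\d\Pi\le\H^2(\partial K)+\frac{16}\pi wy\le\pi(w+y)^2-\pi y^2.
\]

Apply this to a sequence $M_j\to(E,m)$ with $\lim\F(M_j)\le16\pi$. We get $y\to0$, $w\to2$ and $\H^2(\partial K)\to4\pi$. Only balls give equality in Minkowski's inequality \cite[Chapter 7]{Sch}, so a subsequence of the hulls converges to a unit ball $B$. We may also assume that $\Theta\to1$ and $\Theta P-\ell\to0$ for almost every $\Pi$ that meets $B$.

For such $\Pi$, the section is eventually a single closed curve. Its constant speed parametrizations are precompact in $W^{1,1}$, because their derivatives are bounded in $BV$. Every limit is convex by Fenchel's theorem. It lies in the disc $B\cap\Pi$ and has the same perimeter, so it is the boundary circle. By Fubini's theorem $E=B$. Finally $m\ge\H^2\ecke\partial B$ by lower semicontinuity of the perimeter, and the two masses agree.
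\end{proof}

For the two spheres in Remark \ref{rem} (i), the upper bound follows from \eqref{eq:tube}. Conversely, the limit energy measure of a recovery sequence gives mass at least $32\pi$ to the spheres, as in \eqref{eq:measure}. By connectedness and Lemma \ref{lem:slice} (i), it gives mass at least $4\pi d$ to the open slab between them.

\section{Proof of Proposition \ref{prop:good}}\label{sec:mod}

We keep the notation of Section \ref{sec:general}, and put
\[
U_s=(-s,s)^3,\qquad U'_s=(-s,s)^2,\qquad a(x,r)=\frac{m(B_r(x))}{r^2},\qquad a^*(x)=\sup_{r>0}a(x,r).
\]

\subsection{Choice of points and scales}

The first lemma is proved in the appendix.

\begin{lemma}\label{lem:cap}
At $\sigma$-almost every $x$, one of the following holds:
\[
\mathrm{(A)}\quad\liminf_{r\to0}\frac{r(1+a(x,2r))}{\sigma(B_r(x))}=0;\qquad\qquad\mathrm{(B)}\quad a^*(x)<\infty\ \text{ and }\ \theta^*(x)<\infty.
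\]
\end{lemma}

\begin{lemma}\label{lem:tangent}
At $\sigma$-almost every $x$ with $\theta^*(x)=0$ there are $r_k\to0$ such that $\sigma(x+r_k\,\cdot)/\sigma(B_{r_k}(x))$ converges in $B_1$ to a measure $\sigma_0$ with $0\in\supp\sigma_0$ and $\sigma_0(\{0\})=0$.
\end{lemma}

\begin{proof}
We average over scales, as in the theory of scenery flows \cite{Ho}. Let
\[
\Delta_i(x)=\log\frac{\sigma(B_{2^{-i}}(x))}{\sigma(B_{2^{-i-1}}(x))}\ge0.
\]
Tiling space by cubes of side $2^{-i-2}$ shows that $\int e^{\Delta_i}\d\sigma\le C\sigma(\R^3)$. By Fatou's lemma, for almost every $x$ the averages $N^{-1}\sum_{i<N}\Delta_i^2$ are bounded along a subsequence. If $\theta^*(x)=0$, then also $\liminf_N N^{-1}\sum_{i<N}\Delta_i\ge\log2$.

Along the subsequence, take a weak limit of the empirical measures of the shifted sequences $(\Delta_{i+l})_{l\ge0}$, $i<N$. It is a shift invariant probability on sequences $(d_l)$ in $[0,\infty]$. By uniform integrability, $d_0$ has a finite mean, which is at least $\log2$. By Poincar\'e recurrence, the support contains a sequence with all $d_l<\infty$ and $\sum d_l=\infty$. Choose $i_k\to\infty$ with $\Delta_{i_k+l}\to d_l$ for all $l$, and put $r_k=2^{-i_k}$. Any limit measure satisfies
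\[
\sigma_0(B_{2^{-l}})\le e^{-d_0-\dots-d_{l-1}}\le\sigma_0(\overline B_{2^{-l}})\qquad\text{for }l\ge1.\qedhere
\]
\end{proof}

\subsection{Almost flat surfaces}

The first step of the next proof is a version of the description of varifolds without curvature in \cite{Hu}.

\begin{lemma}\label{lem:flat}
Let $O\ni0$ be open, and let $\Sigma_k\in\Su$ satisfy $\int_{\Sigma_k\cap O}(1+|S|)\le C$ and $\H^2\ecke\Sigma_k\to m_0$ in $O$. Let $W_k$ be open sets with $\int_{(\Sigma_k\cap O)\setminus W_k}|S|\to0$. Call $e\in S^2$ admissible if $|\pi_eW_k|\to0$, and suppose that almost every $e$ is admissible. Then near $0$ we have $m_0=Q\H^2\ecke P$, for a plane $P\ni0$ and an integer $Q\ge0$.

Choose orthonormal coordinates with admissible axes in which $P$ has slope less than $1/4$. For small $h$ and along a subsequence, there are compact sets $N_k\subset\Sigma_k$ with finitely many components and with the following properties.
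\begin{itemize}
\item[(i)] $|\pi_{e_a}N_k|\to0$ for $a=1,2,3$. If $W_k=\emptyset$, the sum of the diameters of the components tends to $0$.
\item[(ii)] On $(\Sigma_k\cap U_h)\setminus N_k$, the points and tangent planes approach $P$ uniformly.
\item[(iii)] Over $U'_h\setminus\pi'N_k$, the projection of $\Sigma_k\cap U_h$ is a finite covering. It has $Q$ sheets over the grid
\[
\Gamma_k=\{x'\in U_h':x_1\notin\pi_{e_1}N_k\text{ or }x_2\notin\pi_{e_2}N_k\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $V$ be a limit as in Theorem \ref{thm:allard}, let $e$ be admissible, and let $\varphi\in C_c^\infty(O\times S^2)$. Since $e\times\nu$ is orthogonal to $e$, identity \eqref{eq:tang} gives
\[
\int_{\Sigma_k}b(x\cdot e)\,(e\times\nu)\cdot\nabla^{\Sigma_k}[\varphi(x,\nu)]=0
\]
for smooth $b$, and hence for bounded Borel $b$. Take $b=1-1_{\pi_eW_k}$. The term containing $S$ tends to zero. In the other term we may replace $b$ by $1$, by Lemma \ref{lem:slice} (iii) and the Cauchy--Schwarz inequality. Thus $\int(e\times\nu)\cdot\nabla_x\varphi\d V=0$, and by linearity this holds for every $e$.

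Disintegrating $V$ with respect to $\nu$, we see that in a ball $B\Subset O$ the measure $m_0$ is a superposition of measures $\H^2\ecke(P\cap B)$, with $P$ a plane. Since $m_0$ is carried by a set of finite area and has integer multiplicity, the superposition is a locally finite sum with integer coefficients. So near $0$ we have $m_0=\sum_{i=1}^dQ_i\H^2\ecke P_i$, with $Q_i\geq1$ and distinct planes $P_i\ni0$ with normals $\nu_i$.

\medskip
\emph{Step 2.} Let $\chi$ be a cutoff function with small support that equals $1$ near $0$, and put
\[
\varphi(x,\nu)=\chi(x)\prod_{i=1}^d\big(\dist(x,P_i)^2+|\nu\times\nu_i|^2\big).
\]
Since $\nabla_x\varphi$ vanishes on $\supp V$, we have $\int_{\Sigma_k\setminus W_k}|\nabla^{\Sigma_k}\varphi|\to0$. By the coarea formula there are regular values $t_k\downarrow0$ such that $N_k=\Sigma_k\cap\{\varphi\ge t_k\}$ satisfies $\H^1(\partial N_k\setminus W_k)\to0$. Lemma \ref{lem:slice} (ii), applied to $N_k$ or to each of its components, gives (i).

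\medskip
\emph{Step 3.} Take any admissible axes in which all $P_i$ are graphs of linear functions $\ell_i$. Take a small box $U'_h\times(-h',h')$ with $|\ell_i|<h'/2$ on $U_h'$. In the box, $\Sigma_k\setminus N_k$ splits into disjoint relatively open parts $\Sigma_k^i$, whose points and tangent planes approach $P_i$ uniformly.

Over $U_h'\setminus\pi'N_k$, the projection of $\Sigma_k^i$ is a proper local diffeomorphism, hence a covering. The grid $\Gamma_k$ is connected, so the number of sheets over it is constant. By (i) and Lemma \ref{lem:slice} (iii), the area over the complement of $\Gamma_k$ tends to zero, because $\nu_i\neq\pm e_1$. Hence this number is $Q_i$ for large $k$.

It remains to exclude $d\ge2$. In that case choose the axes so that $\partial_2\ell_1\ne\partial_2\ell_2$, and choose $s_k\to0$ with $s_k\notin\pi_{e_1}N_k$. Over the segment $\{x_1=s_k\}$, a sheet of $\Sigma_k^1$ must cross a sheet of $\Sigma_k^2$. But these sets are disjoint.
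\end{proof}

\subsection{Filling holes}

Squares are closed and parallel to the axes. For a square $H$ with centre $z$ and half side $s(H)$, and a function $u$ on $\partial H$ with mean $\bar u$, we define the cone extension
\[
\hat u(z+t(y-z))=(1-t)\bar u+tu(y),\qquad y\in\partial H,\ 0\le t\le1.
\]
It is linear, preserves strict inequalities and reproduces affine functions. Outside $H$ we keep $\hat u=u$. Part (ii) below is the ball construction of Jerrard and Sandier \cite{Je,Sa}.

\begin{lemma}\label{lem:holes}
\begin{itemize}
\item[(i)] If $u$ and $v$ are smooth near $\partial H$, then $\hat u$ is Lipschitz and in $BH$ near $H$, and
\begin{align*}
|D\nabla\hat u|(H)+\inf_{\ell\ \mathrm{affine}}\ \sup_{\partial H}|u-\ell|&\le Cs(H)\int_{\partial H}|\nabla^2u|,\\
\int_H|\nabla\hat v|^p&\le Cs(H)\int_{\partial H}|\nabla v|^p\qquad(p=1,2).
\end{align*}
\item[(ii)] Let $0\le\beta\in L^1(\R^2)$ be a Borel function and $R>0$. Any finite family of squares with $\sum s(H)=s_0$ is covered by a finite family of disjoint squares with
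\[
\sum s(H)\le e^Rs_0,\qquad\sum s(H)\int_{\partial H}\beta\le\frac1R\int\beta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z=0$, $s=s(H)$ and $b=\int_{\partial H}|\nabla^2u|$. After subtracting an affine function, $|\nabla u|\le b$ and $|u|\le Csb$ on $\partial H$. So $|\nabla\hat u|\le Cb$, and the jumps of $\nabla\hat u$ on the sides and diagonals contribute at most $Csb$. In the triangle over the side $\{x_1=s\}$,
\[
|\nabla^2\hat u|\le C\frac s{x_1}\,|\partial_2^2u|(s,sx_2/x_1),
\]
and the integral of this is at most $Csb$. The other triangles are the same. The estimate for $\hat v$ follows from Poincar\'e's inequality on $\partial H$.

(ii) Whenever two squares meet, replace them by a square that contains both and whose side is at most the sum of their sides. Between mergers, let all squares grow about their centres with $\dot s=s$. At almost every time, the derivative of the increasing function $\int_{\bigcup H}\beta$ equals $\sum s(H)\int_{\partial H}\beta$. So some time in $[0,R]$ has the required properties.
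\end{proof}

\subsection{The modifications}

By Lemma \ref{lem:cap} and Theorem \ref{thm:struct}, there are four kinds of points to consider.

\begin{proof}[Proof of Proposition \ref{prop:good}]
\emph{Step 1: Points of type} (A). Choose a small $r$ such that $b=r(1+4a(x,2r))$ is a small multiple of $\e\sigma(B_r(x))$. There is $R\in(r,2r)$ with $\sigma(\partial B_R(x))=0$ at which $m(B_R(x))$ has derivative less than $b$. We claim that $U=B_R(x)$ is good.

For small $t$, the shell $\overline B_R(x)\setminus B_{R-t}(x)$ has $\sigma$ measure less than $b$ and $m$ measure less than $tb$. So for large $j$ there is $R_j\in(R-t,R)$ such that $M_j$ meets $\partial B_{R_j}(x)$ transversally, in circles of total length at most $b$. If there are none, then $M_j$ misses $B_{R_j}(x)$ and we change nothing.

Otherwise, each circle bounds a disc $\Delta_i$ in the sphere that covers at most half of it. These discs are nested or disjoint, and $\sum\H^2(\Delta_i)\le Crb$ by the isoperimetric inequality. Near the sphere, $M_j$ consists of annuli transversal to the concentric spheres. For small $\beta>0$, cut the $i$th annulus at radius $R_j-\beta\H^2(\Delta_i)$, close it with the corresponding spherical disc, and delete the inner part of $M_j$. Larger discs lie deeper, so the result is embedded. Add the sphere of radius $R_j-4\pi R_j^2\beta$. From each disc, draw a radial bridge inwards to the next new piece.

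The new pieces, their edges and the bridges cost at most $Cb$. By \eqref{eq:crude}, so does the remaining part of $M_j\cap U$. The area changes by at most $Crb$. Hence \eqref{eq:improve} holds for all large $j$.

\medskip
\emph{Step 2: Blow-up at points of type} (B). In cases (B1) and (B2), choose $r_k\to0$ with $\sigma(B_{r_k}(x))/r_k\to\theta^*(x)$, and put $\delta_k=1$. In case (B3), take $r_k$ from Lemma \ref{lem:tangent}, and put $\delta_k=\sigma(B_{r_k}(x))/r_k\to0$. Along a subsequence,
\[
\frac{m(x+r_k\,\cdot)}{r_k^2}\to m_0,\qquad\frac{\mu(x+r_k\,\cdot)}{r_k\delta_k}\to\mu_0,\qquad\frac{\sigma(x+r_k\,\cdot)}{r_k\delta_k}\to\sigma_0\ne0.
\]
The convergence holds in $\R^3$ in the first two cases and in $B_1$ in the third.

Put $\Sigma_k=(M_{j(k)}-x)/r_k$ and $\tilde\lambda_k=r_k^2\lambda_{j(k)}$. This rescaling divides energies and lengths by $r_k$. If $j(k)$ grows fast enough, then $\tilde\lambda_k\to\infty$ and
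\[
\H^2\ecke\Sigma_k\to m_0,\qquad\delta_k^{-1}f_{\tilde\lambda_k}(S)\H^2\ecke\Sigma_k\to\mu_0.
\]

In each case we will specify at most countably many cubes $U$ centred in $\supp\sigma_0$, independently of $j(k)$. We choose their sizes so that $\sigma_0(\partial U)=m_0(\partial U)=0$ and $\sigma(x+r_k\partial U)=0$ for all $k$. It suffices to prove the following.

\smallskip
\emph{Claim. For every sufficiently fast sequence $j(k)$, there is one of these cubes such that $M_{j(k)}$ can be improved in $x+r_kU$ for infinitely many $k$.}
\smallskip

Indeed, suppose that for each cube the set $x+r_kU$ were good for only finitely many $k$. By the ultrafilter property, we could choose $j(k)$ arbitrarily large so that $M_{j(k)}$ cannot be improved in any of the first $k$ sets $x+r_kU$ that is not good. This contradicts the claim. So for one cube, $x+r_kU$ is good infinitely often. Since $\sigma_0(U)>0$, the proposition follows at $x$.

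For the first condition in \eqref{eq:improve}, we need modifications $(\Sigma_k',\alpha_k)$ along a subsequence with
\begin{equation}\label{eq:goal}
\limsup_k\delta_k^{-1}\big(\F(\Sigma_k',U)+4\pi\H^1(\alpha_k)\big)<\mu_0(U)+\e\sigma_0(U).
\end{equation}
In cases (B1) and (B2), the areas of $\Sigma_k'\cap U$ will be bounded. The second condition is then automatic, because $\sigma(x+r_kU)\ge cr_k$.

\medskip
\emph{Step 3: Points of type} (B1). Here $\mu_0=\sigma_0=\theta\H^1\ecke L$, say with $L=\R e_1$. By Lemma \ref{lem:flat} with $W_k=\emptyset$, the measure $m_0$ is locally a multiple of a plane outside $L$. It does not charge $L$, by Theorem \ref{thm:allard}. Since $m_0(B_R)\le a^*(x)R^2$, it is a finite sum of half-planes bounded by $L$ and of planes that do not contain $L$. We move the origin along $L$ so that only half-planes meet the closure of a small cube $U=U_s$.

Along a subsequence, the images of the energy measures under $(x,\nu)$ converge on $U\times S^2$ to a measure $\hat\mu$ with first marginal $\mu_0$. Choose a unit vector $e$ close to $e_1$ with $\hat\mu(\{\nu=\pm e\})=0$. For $0<\kappa\le1$, let $A_\kappa$ and $A'_\kappa$ be the linear maps that multiply $e^\perp$ by $\kappa$ and fix $e_1$ and $e$, respectively.

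We compute the effect of $A_\kappa'$ on a surface, in an orthonormal tangent basis whose first vector lies in $e^\perp$. The images of the basis vectors are orthogonal, with lengths $\kappa$ and $l=(|\nu\times e|^2+\kappa^2(\nu\cdot e)^2)^{1/2}$. The second fundamental form is multiplied by $\kappa/l$, and the area element by $\kappa l$. So the new shape operator, times the area factor, is
\[
\mathrm{diag}(1,b_\kappa)\,S\,\mathrm{diag}(1,b_\kappa),\qquad b_\kappa(\nu)=\kappa/l\le1.
\]
Note that $b_\kappa(\nu)\to0$ as $\kappa\to0$, unless $\nu=\pm e$. Moreover $|A_\kappa(A'_\kappa)^{-1}-\mathrm{Id}|\le C|e-e_1|$, uniformly in $\kappa$. Hence the density of $\F$ after applying $A_\kappa$, with respect to the original area, is at most
\[
(1+C|e-e_1|)\,(1+Cb_\kappa(\nu))\,2|S|.
\]

Let $\Pi$ be the projection onto $e^\perp$ along $e_1$, and let $0\le\chi\in C_c^\infty(U)$. Let $\Psi$ be the flow at time $R$ of the field $-\chi(y)\Pi y$. It preserves every plane containing $L$. For $y\in L$ we have $\nabla\Psi(y)=A_{\kappa(y)}$ with $\kappa(y)=\exp(-R\chi(y))$.

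The second fundamental form of $\Sigma_k'=\Psi(\Sigma_k)$ is the sum of two terms. The first is the one produced by the linear map $\nabla\Psi(y)$. The second contains $\nabla^2\Psi$ and depends only on $(y,\nu)$, continuously. It vanishes when the tangent plane at $y$ contains $L$, because such planes are preserved. By Theorem \ref{thm:allard}, its contribution tends to zero. With \eqref{eq:crude}, we obtain
\[
\limsup_k\F(\Sigma_k',U)\le(1+C|e-e_1|)\int\big(1+Cb_{\kappa(y)}(\nu)\big)\d\hat\mu(y,\nu).
\]
This gives \eqref{eq:goal}, if $e$ is close to $e_1$, $\chi$ is positive on most of $L\cap U$, and $R$ is large.

\medskip
\emph{Step 4: Points of type} (B2). The compact sets $(Z-x)/r_k$ have open neighbourhoods $W_k$ with $\int_{S^2}|\pi_eW_k|\d e\le2^{-k}$. So almost every direction is admissible. If $j(k)$ grows fast enough, then $\int_{(\Sigma_k\cap B_R)\setminus W_k}|S|\to0$ for every $R$. We move the origin to a point of $\supp\sigma_0$, apply Lemma \ref{lem:flat}, and consider a sequence of cubes $U_s$ with $s\to0$. Fix one with $s<h$.

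Choose $s'<s$ such that $\sigma_0(\overline U_s\setminus U_{s'})$ is a small multiple of $\e\sigma_0(U_s)$. For all $t\in(s',s)$ outside a set of measure $o(1)$, the boundary of $U_t$ misses $N_k\cup W_k$, and $\Sigma_k\cap\partial U_t$ consists of the graphs of $u_1<\dots<u_Q$ over $\partial U_t'$. By Fubini's theorem we can pick such a $t=s_k$ with $\sum_i\int_{\partial U'_{s_k}}|\nabla^2u_i|\to0$.

Replace $\Sigma_k\cap\overline U_{s_k}$ by the graphs of the cone extensions $\hat u_i$. They are disjoint, and their energy tends to zero by Lemma \ref{lem:holes} (i). They approach $P$ uniformly, so consecutive graphs can be joined by vertical bridges of length $o(1)$. The rest of $\Sigma_k\cap U_s$ costs asymptotically at most $C\sigma_0(\overline U_s\setminus U_{s'})$. This proves \eqref{eq:goal}.

\medskip
\emph{Step 5: Points of type} (B3): \emph{the sheets.} Lemma \ref{lem:flat} applies with $W_k=\emptyset$, and we may take $P=\{x_3=0\}$. Again we consider a sequence of cubes $U_s$ with $s\to0$. Let the conclusions of the lemma hold in $U_{2h}\Subset B_1$.

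On $U'_{2h}\setminus\pi'N_k$, let $\beta_k$ be the sum of $f_{\tilde\lambda_k}(\nabla^2u)$ over the local height functions $u$. Put $\beta_k=0$ elsewhere. Heights and slopes tend to zero uniformly, so $\int\beta_k\le C\delta_k$ and
\begin{equation}\label{eq:beta}
\limsup_k\delta_k^{-1}\int_K\beta_k\le\mu_0(K\times\{0\})\qquad\text{for compact }K\subset U'_{2h}.
\end{equation}
Apply Lemma \ref{lem:holes} (ii) with $R\to\infty$ slowly. We find disjoint squares $H$, the \emph{holes}, whose interiors cover $\pi'N_k$ and which satisfy
\begin{equation}\label{eq:holes}
\sum s(H)\to0,\qquad\sum s(H)\int_{\partial H}\beta_k=o(\delta_k).
\end{equation}
Choose $h_k\in(h,2h)$ so that $\partial U'_{h_k}$ misses the holes. The square $U'_{h_k}$ without the open holes is connected. Over it, $\Sigma_k\cap U_{2h}$ consists of the graphs of smooth functions $u_1<\dots<u_Q$, whose index $k$ we suppress.

Let $\hat u_i$ and $\hat v_i$ be the cone extensions of $u_i$ and of $\nabla u_i$ into the holes. By Lemma \ref{lem:holes} (i), \eqref{eq:beta} and \eqref{eq:holes},
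\begin{equation}\label{eq:hess}
\limsup_k\delta_k^{-1}|D\nabla\hat u_i|(K)\le\mu_0(K\times\{0\})\qquad\text{for compact }K\subset\overline{U_h'}.
\end{equation}
So there are affine functions $\ell_i^k$ such that, along a subsequence,
\[
w_i^k:=(\hat u_i-\ell_i^k)/\delta_k\to w_i\quad\text{in }W^{1,1}(U_h'),\qquad w_i\in BH(U_h').
\]

The Lipschitz fields $v_i^k=(\hat v_i-\nabla\ell_i^k)/\delta_k$ equal $\nabla w_i^k$ outside the holes, and their gradients are bounded in $L^1$. Hence $v_i^k\to\nabla w_i$ in $L^1$. Let $\Lambda_k=\tilde\lambda_k^{1/2}/\delta_k\to\infty$. Outside the holes, $\sum_i\psi_{\Lambda_k}(\nabla v_i^k)\le\beta_k/\delta_k$. Inside them,
\[
\psi_{\Lambda_k}(\nabla v_i^k)\le C\delta_k^{-1}\big(|\nabla\hat v_i|+\tilde\lambda_k^{-1/2}|\nabla\hat v_i|^2\big),
\]
and the integral of this tends to zero by Lemma \ref{lem:holes} (i) and \eqref{eq:holes}. Now Lemma \ref{lem:linear} gives
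\begin{equation}\label{eq:sharp}
2\sum_i\rho^0(D\nabla w_i)(U'_s)\le\mu_0(U_s)\qquad\text{for our cubes with }s<h.
\end{equation}

\medskip
\emph{Step 6: Points of type} (B3): \emph{connections between the sheets.} By Lemma \ref{lem:flat} (i) and (ii), there are $t_k\to0$ with $t_k>\max|u_i|$ such that $\Sigma_k\cap U_{2h}$ misses the planes $\{x_3=\pm t_k\}$. For $1\le i<Q$, call $H\subset U'_{h_k}$ an \emph{$i$-hole} if a component of $\Sigma_k\cap(H\times[-t_k,t_k])$ meets both a sheet of index at most $i$ and a sheet of index larger than $i$.

Along a subsequence, the distance from $0$ to the nearest $i$-hole converges in $[0,\infty]$. Call $i$ \emph{linked} if the limit is $0$. We now fix one of our cubes $U=U_s$, with $s<h$ so small that for large $k$ the square $U_s'$ meets $i$-holes only for linked $i$.

Let $i$ be linked, and let $H_k$ be $i$-holes that shrink to $0$. Since $\mu_0(\{0\})=0$, the integral of $|S|$ over $\Sigma_k\cap(H_k\times[-t_k,t_k])$ is $o(\delta_k)$. By Lemma \ref{lem:holes} (i) and \eqref{eq:holes}, there is an affine $\ell$ with $|u_i-\ell|\le b_k=o(\delta_k)$ on $\partial H_k$. Put $d_k=\min_{\partial H_k}(u_{i+1}-u_i)$.

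For $b_k<t<d_k-b_k$, the plane $\{x_3=\ell(x')+t\}$ separates the boundary curves of index at most $i$ from the others. So almost every such plane cuts the connecting component in closed curves. Lemma \ref{lem:slice} (i) yields $d_k=o(\delta_k)$. Thus there are points $y_i^k\to0$ with
\begin{equation}\label{eq:gap}
(\hat u_{i+1}-\hat u_i)(y_i^k)=o(\delta_k).
\end{equation}

\medskip
\emph{Step 7: Points of type} (B3): \emph{the modification.} Choose $s'<s$ as in Step 4, and $\chi\in C_c^\infty(U_s';[0,1])$ with $\chi=1$ near $\overline{U'_{s'}}$. Choose $s_k\uparrow s$ so that $\partial U'_{s_k}$ misses the holes and $\Sigma_k\cap U_{2h}$ misses $\{x_3=\pm s_k\}$. For small $t>0$, replace $N=\Sigma_k\cap\overline U_{s_k}$ by the graphs of
\[
u_i'=(1-\chi)\hat u_i+\chi\,\eta_t*\hat u_i.
\]
These graphs are strictly ordered, and $(u_i'-\ell_i^k)/\delta_k=w_i^k+\chi(\eta_t*w_i^k-w_i^k)$.

We estimate $\F$ by \eqref{eq:segment}, using \eqref{eq:sharp} on $U'_{s'}$ and \eqref{eq:hess} on the remaining frame. The terms with derivatives of $\chi$ vanish as $k\to\infty$ and then $t\to0$. The result is
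\[
\limsup_{t\to0}\limsup_k\delta_k^{-1}\F(\Sigma_k',U_s)\le\mu_0(U_s)+C\sigma_0(\overline U_s\setminus U_{s'}).
\]

For each linked $i$, join the graphs of $u_i'$ and $u'_{i+1}$ by a vertical bridge at $y_i^k$, moved slightly so that the bridges are disjoint. By \eqref{eq:gap}, \eqref{eq:sup} and \eqref{eq:hess}, its length is at most $\delta_k(C\mu_0(\overline B_{2t})+o(1))$. Here $\mu_0(\overline B_{2t})\to0$ as $t\to0$. If the sheets $a<b$ meet the same component of $N$, then $U'_s$ contains an $i$-hole for every $i$ with $a\le i<b$, and so all these $i$ are linked. We have therefore constructed a modification, and \eqref{eq:goal} holds for small $t$.

It remains to compare the areas. If $Q\ge1$, the areas of $\Sigma_k$ and $\Sigma_k'$ in $U_s$ both tend to $m_0(U_s)=Q|U_s'|>0$. Since $\sigma\ge m$, the second condition in \eqref{eq:improve} follows. If $Q=0$, then $\Sigma_k$ misses $\partial U_{s_k}$. As $\Sigma_k$ is connected and has large diameter, $N$ is empty and nothing has been changed. This proves the claim and the proposition.
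\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:cap}}

Throughout, $\gamma$ denotes a measure on $\R^3$ with $\gamma(B_r(x))\le r$ for all $x,r$. The main point is the estimate
\begin{equation}\label{eq:capacity}
\int\sup_{r>0}\frac{\H^2(M\cap B_r(x))}{r^2}\d\gamma(x)\le C\int_M|S|\qquad\text{for }M\in\Su.
\end{equation}

\emph{Step 1: Reduction to curves.} For each $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, the coarea formula gives a regular value $t\in(0.4,0.5)$ of $\nu\cdot e$ such that $N=\{\nu\cdot e\ge t\}$ has $\H^1(\partial N)\le C\int_M|S|$. These six sets cover $M$, so we may consider one of them. Let $\phi\ge0$ be a smooth function on $S^2$ of integral $1$, supported in $B_{0.1}(e)$. For $r\ge0$ put
\[
K_r(z)=\int_{S^2}\phi(\omega)\frac{\omega\times z}{\max\{|\omega\times z|,r\}^2}\d\omega.
\]
For $r>0$, the curl of the fraction is $2r^{-2}\omega1_{\{|\omega\times z|<r\}}$. Since $\omega\cdot\nu\ge0.3$ on $N$, Stokes' theorem gives
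\[
r^{-2}\H^2(N\cap B_r(x))\le C\int_{\partial N}K_r(y-x)\cdot\mathrm dy.
\]
So it suffices to show, for a closed curve $\Gamma$ of length $\ell$, that
\begin{equation}\label{eq:loop}
\int T_\Gamma\d\gamma\le C\ell,\qquad\text{where }T_\Gamma(x)=\sup_{r>0}\Big|\int_\Gamma K_r(y-x)\cdot\mathrm dy\Big|.
\end{equation}

\medskip
\emph{Step 2: Reduction to regular curves.} We use a lattice version of the surgery lemma of Hernandez and Spector \cite{HS}. The curve is a uniform limit of closed edge paths in lattices $h\mathbb Z^3$, of length at most $C\ell$. By Fatou's lemma, we may assume that $\Gamma$ is such a path.

Take a shortest non-trivial subpath $\alpha$ whose endpoints have $\ell^1$ distance at most half its length $|\alpha|$. The whole path is a candidate, so $\alpha$ exists. Split off the loop formed by $\alpha$ and a shortest lattice path between its endpoints, and replace $\alpha$ in $\Gamma$ by this shortcut. The loop has length at most $\frac32|\alpha|$, and $\Gamma$ becomes shorter by at least $\frac12|\alpha|$.

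By minimality, every proper subpath of $\alpha$ has length less than twice the $\ell^1$ distance of its endpoints. Hence the loop has length at most $Cs$ in every ball of radius $s$, counted with multiplicity. After finitely many steps, $\Gamma$ is decomposed into loops with this growth bound and of total length at most $3\ell$. So we may assume that $\Gamma$ itself satisfies the growth bound. In particular $\diam\Gamma\ge c\ell$.

\medskip
\emph{Step 3: Regular curves.} We have $\int_{S^2}|\omega\times z|^{-1}\d\omega=C/|z|$, and a rotation of $z$ can be transferred to $\phi$. It follows that $K_0$ is smooth away from $0$, odd and homogeneous of degree $-1$, and that
\[
|\nabla K_r(z)|\le\frac C{|z|^2},\qquad|K_r|\le\frac1r,\qquad|K_r(z)-K_0(z)|\le\frac{Cr}{|z|^2}\quad\text{for }|z|\ge r.
\]
Let $d=\dist(x,\Gamma)$. Since $\Gamma$ is closed, $T_\Gamma(x)\le C\ell^2/d^2$ for $d>2\ell$. This region contributes at most $C\ell$ to \eqref{eq:loop}.

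Put $I_s(x)=\int_{\Gamma\setminus B_s(x)}K_0(y-x)\cdot\mathrm dy$ and $I^*=\sup_s|I_s|$. The growth bound gives $T_\Gamma\le I^*+C$, and $|I_s(x)-I_s(y)|\le C_1$ for $|x-y|\le2s$. If $d\le2\ell$ and $I^*(x)>t+C_1$, then $|I_s(x)|>t+C_1$ for some positive $s\in[d,3\ell]$. So $I^*>t$ on $\Gamma\cap B_{2s}(x)$, a set of length at least $cs$. By the $5r$ covering lemma,
\[
\gamma(\{d\le2\ell,\ I^*>t+C_1\})\le C\H^1(\Gamma\cap\{I^*>t\}).
\]
We integrate in $t$. By Theorem \ref{thm:david} and the Cauchy--Schwarz inequality, $\int_\Gamma I^*\d\H^1\le C\ell$. This proves \eqref{eq:loop}, and hence \eqref{eq:capacity}.

\medskip
\emph{Step 4: The level sets of $a^*$.} By \eqref{eq:capacity} for the $M_j$ and Fatou's lemma, $\int a^*\d\gamma<\infty$ for every $\gamma$. The sets $O_L=\{a^*>L\}$ are open and bounded. We claim that
\begin{equation}\label{eq:content}
\liminf_{L\to\infty}L\,\H^1_\infty(O_L)=0;
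\end{equation}
compare the duality theorem in \cite{Ad}. Otherwise, Frostman's lemma and mollification give, for all large $L$, a measure $\gamma_L$ on $O_L$ with bounded density, mass $c/L$ and $\gamma_L(B_r(x))\le r$.

The function $r\mapsto\sup_x\gamma_L(B_r(x))/r$ is at most $\min\{1,c/(Lr)\}$, and tends to $0$ as $r\to0$. So we can choose $L_k$ such that the sets of $r$ on which the $k$th function exceeds $2^{-k}$ are disjoint. Then $\gamma=\frac12\sum_{k\geq1}\gamma_{L_k}$ satisfies $\gamma(B_r(x))\le r$ and $\int a^*\d\gamma=\infty$, a contradiction.

\medskip
\emph{Step 5: Conclusion.} If (A) fails at $x$, then for some $l\in\N$,
\begin{equation}\label{eq:notA}
\sigma(B_r(x))\le l\,r(1+a(x,2r))\qquad\text{for }r<1/l.
\end{equation}
If also $a^*(x)<\infty$, then (B) holds. It remains to show that the set $Z_l$ of points with \eqref{eq:notA} and $a^*(x)=\infty$ is $\sigma$-null.

Let $0<\delta<1/(2l)$. By \eqref{eq:content}, there is $L\ge1$ and a cover of $O_L$ by open balls with $L\sum r_i<\delta$. The components $O$ of the union of these balls satisfy $L\sum\diam O\le2\delta$. Let $x\in Z_l\cap O$ and $r=\diam O$. A point $y\in\partial O$ lies outside $O_L$, and $B_{2r}(x)\subset B_{3r}(y)$. Hence $a(x,2r)\le3L$, and \eqref{eq:notA} gives $\sigma(O)\le4lL\diam O$. Summing over the components that meet $Z_l$, we find $\sigma(Z_l)\le8l\delta$. As $\delta$ is arbitrary, the lemma follows.\qed

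\end{document}
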